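\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcGP}{\mathcal{GP}}
\newcommand{\mcGI}{\mathcal{GI}}
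\newcommand{\AC}{\mathcal{AC}}
\newcommand{\LV}{\mathcal{LV}}
\newcommand{\sGP}{\underline{\mathcal{GP}}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\sHom}{\underline{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\TExt}{\widehat{\rm Ext}{}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\pd}{{\rm pd}}
\newcommand{\id}{{\rm id}}
\newcommand{\glGPD}{{\rm gl.GPD}}
\newcommand{\glGID}{{\rm gl.GID}}
\newcommand{\glG}{{\rm gl.Gdim}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\CoKer}{{\rm CoKer}}

\begin{document}

\title{The symmetry of relative global Gorenstein dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the global Gorenstein AC-projective and Gorenstein AC-injective dimensions of an arbitrary ring are equal. They are finite exactly when the ring is left Gorenstein and its stable category is compactly generated, and the second condition can fail for commutative local rings. We also show that the corresponding equality for Gorenstein $FP_n$ dimensions is false for every finite $n \geq 2$. Finally, we classify strongly Gorenstein structures relative to G-admissible triples on any abelian category, by means of tilting-cotilting classes.
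\end{abstract}

\maketitle

\section*{Introduction}

This article deals with the problem of deciding when the projective and the injective sides of a relative Gorenstein theory have the same global dimension.

For the usual Gorenstein projective and Gorenstein injective modules over a ring $R$, the two dimensions agree by a theorem of Bennis and Mahdou \cite{BM}. Their value $\glG(R)$ is finite precisely when $\Mod(R)$ is a Gorenstein category in the sense of Beligiannis and Reiten \cite{BR}, and then $R$ is called \emph{left Gorenstein}. The Ding dimensions have the same value (see \cite[Ex. 4.14 (2)]{EMP}, where their equality is attributed to Wang and Di). In order to attach stable module categories to arbitrary rings, Bravo, Gillespie and Hovey \cite{BGH} introduced the Gorenstein AC-projective and Gorenstein AC-injective modules, and one would like to know whether
\[
\glGPD_{\rm AC}(R) = \glGID_{\rm AC}(R).
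\]
The difficulty is that the first number is defined from the \emph{right} modules of type $FP_\infty$, and the second from the \emph{left} ones.

Liang and Wang \cite{LW} considered this question and settled it for commutative rings, and Becerril \cite{Bec} gave finiteness criteria for each side. In \cite[Coroll. 8.8]{HMP} it was asserted that both numbers always equal $\glG(R)$. That statement was later replaced by a conditional one \cite{HMPc}, and the question is recorded as open by El Maaouy \cite{ElM} and by Estrada, Mendoza and P\'erez \cite[Ex. 4.14 (3)]{EMP}. Our main result answers it and computes the common value. Here $\sGP(R)$ is the stable category of Gorenstein projective modules. \\

\noindent{\bf Theorem A.} For every ring $R$, one has $\glGPD_{\rm AC}(R) = \glGID_{\rm AC}(R)$. This number is $\glG(R)$ if $R$ is left Gorenstein and $\sGP(R)$ is compactly generated, and it is infinite otherwise. \\

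The Ding and AC theories are the two ends, $n = 1$ and $n = \infty$, of a family indexed by the finiteness conditions $FP_n$ (see \cite{BP,Ia}). Write $\glGPD_n(R)$ and $\glGID_n(R)$ for the associated global dimensions. The ends turn out to be the only symmetric members of the family. \\

\noindent{\bf Theorem B.} Let $1 \leq n \leq \infty$. The equality $\glGPD_n(R) = \glGID_n(R)$ holds for every ring $R$ if, and only if, $n = 1$ or $n = \infty$. Moreover, there is a commutative local ring $R$ with $\glG(R) < \infty$ and $\glGPD_{\rm AC}(R) = \glGID_{\rm AC}(R) = \infty$. \\

For abelian categories, the simultaneous finiteness of two relative global dimensions is axiomatized in \cite{EMP} by the notion of strongly Gorenstein category relative to a G-admissible triple $(\mcX,\mcY,\mcZ)$. These structures are classified in \cite[Thm. 5.9]{EMP} when $\mcY \subseteq \mcX \cap \mcZ$ and there are enough projective and injective objects. In Theorem \ref{thm:classification} we classify them without either hypothesis. It follows that a category with enough projective and injective objects carries such a structure if, and only if, it is Gorenstein.

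These results compare relative theories with the absolute one. They do not decide when finite injective dimension of the projective modules is enough for a ring to be left Gorenstein. That implication fails in general \cite{CD}, and we leave its commutative case open.

\subsection*{Organization}

Section \ref{sec:prelims} collects the background. In Section \ref{sec:compact} we show that, over any left Gorenstein ring, finitely generated Gorenstein projective modules are of type $FP_\infty$, and that their direct summands in $\sGP(R)$ are all the compact objects. Statements of this kind were obtained for certain group algebras by Kendall \cite{Ken} and by Emmanouil and Talelli \cite{ET}. We do not assume that $\sGP(R)$ is compactly generated.

Theorem A is proved in Section \ref{sec:AC}, and Theorem B in Section \ref{sec:FPn}. The rings used for the latter are built from the idempotent maximal ideal of a valuation domain, a device which comes from almost ring theory \cite{GR} and from Keller's example \cite{Kel} of a smashing subcategory without compact objects. Section \ref{sec:tilting} contains the classification, and can be read independently of Sections \ref{sec:compact}--\ref{sec:FPn}.

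\subsection*{Notations and conventions}

Rings are associative with identity, and modules are left modules unless stated otherwise. We write $\mcP$ and $\mcI$ for the projective and the injective objects, $\Omega^i M$ for an $i$-th syzygy of $M$, $M^+ := \Hom_{\mathbb{Z}}(M,\mathbb{Q}/\mathbb{Z})$ and $M^* := \Hom_R(M,R)$. The arrows $\rightarrowtail$ and $\twoheadrightarrow$ are monomorphisms and epimorphisms. For a class $\mcX$, the classes $\mcX^\perp$ and ${}^\perp\mcX$ are its orthogonals with respect to all $\Ext^i$ with $i \geq 1$. The classes $\mcX^\wedge$ and $\mcX^\vee$ consist of the objects with a finite $\mcX$-resolution and a finite $\mcX$-coresolution, respectively. Finally, $\pd(\mcX)$ and $\id(\mcX)$ are the suprema of the projective and injective dimensions of the objects of $\mcX$.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Relative Gorenstein objects}

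Let $\mcX$, $\mcY$ and $\mcZ$ be classes in an abelian category $\mcC$. The class $\mcGP_{(\mcX,\mcY)}$ consists of the cycles of those exact complexes with terms in $\mcX$ which stay exact under $\Hom(-,Y)$ for every $Y \in \mcY$. The supremum of the $\mcGP_{(\mcX,\mcY)}$-resolution dimensions of the objects of $\mcC$ is denoted by $\glGPD_{(\mcX,\mcY)}(\mcC)$. The class $\mcGI_{(\mcY,\mcZ)}$ and the number $\glGID_{(\mcY,\mcZ)}(\mcC)$ are dual. In $\Mod(R)$ we put $\mcGP(R) := \mcGP_{(\mcP,\mcP)}$ and $\mcGI(R) := \mcGI_{(\mcI,\mcI)}$.

A module is \emph{of type $FP_n$} if it has a projective resolution which is finitely generated in degrees $\leq n$. For $1 \leq n \leq \infty$, set
\begin{align*}
\mcI_n & := \{ N : \Ext^1_R(M,N) = 0 \text{ for every left module $M$ of type $FP_n$} \}, \\
\mcF_n & := \{ N : \Tor_1^R(M,N) = 0 \text{ for every right module $M$ of type $FP_n$} \},
\end{align*}
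and
\[
\glGPD_n(R) := \glGPD_{(\mcP,\mcF_n)}(\Mod(R)), \qquad \glGID_n(R) := \glGID_{(\mcI_n,\mcI)}(\Mod(R)).
\]
The modules in $\AC(R) := \mcI_\infty$ and $\LV(R) := \mcF_\infty$ are called \emph{absolutely clean} and \emph{level}. For $n = \infty$ the two dimensions are $\glGPD_{\rm AC}(R)$ and $\glGID_{\rm AC}(R)$.

\subsection*{Left Gorenstein rings}

A class is \emph{thick} if it is closed under direct summands and has the two-out-of-three property for short exact sequences. For any ring $R$, let $\mcW(R)$ be the thick class of modules whose projective and injective dimensions are both finite. We use the following facts from \cite[Thm. 1.1 \& Coroll. 2.7]{BM} and \cite[\S VII.2]{BR} (see also \cite[Rmk. 4.3, Coroll. 4.11 \& Thm. 4.13]{EMP}).

\begin{proposition}\label{prop:known}
The global dimensions relative to $\mcGP(R)$ and to $\mcGI(R)$ have the same value $d = \glG(R)$. It is finite if, and only if, $\mcW(R)$ contains every projective and every injective module. In that case:
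\begin{enumerate}
\item If one of the projective, injective and flat dimensions of a module is finite, then all three are at most $d$. In particular, $\mcW(R)$ is closed under coproducts, direct limits and pure submodules.
\item $(\mcGP(R),\mcW(R))$ and $(\mcW(R),\mcGI(R))$ are hereditary complete cotorsion pairs, $\mcGP(R) \cap \mcW(R) = \mcP$, and every $d$-th syzygy belongs to $\mcGP(R)$.
\end{enumerate}
\end{proposition}

The next observation is known in various forms \cite{Bec,EMP,LW}.

\begin{lemma}\label{lem:dichotomy}
Let $\mcY$ be a class of $R$-modules.
\begin{enumerate}
\item If $\mcP \subseteq \mcY$, then $\glGPD_{(\mcP,\mcY)}(\Mod(R))$ equals $\glG(R)$ when $R$ is left Gorenstein and $\mcY \subseteq \mcW(R)$, and is infinite otherwise.
\item If $\mcI \subseteq \mcY$, the same is true of $\glGID_{(\mcY,\mcI)}(\Mod(R))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mcGP_{(\mcP,\mcY)} \subseteq \mcGP(R) \cap {}^\perp\mcY$. So if the dimension in (1) is $m < \infty$, then $\glG(R) \leq m$ and $\id(\mcY) \leq m$, and hence $\mcY \subseteq \mcW(R)$. Conversely, a totally acyclic complex of projective modules stays exact under $\Hom_R(-,W)$ for every $W \in \mcW(R)$. Thus $\mcY \subseteq \mcW(R)$ gives $\mcGP_{(\mcP,\mcY)} = \mcGP(R)$. Part (2) is dual.
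\end{proof}

\subsection*{Stable categories and Tate cohomology}

We denote by $\sHom(M,N)$ the group of homomorphisms modulo those which factor through a projective module. With these morphisms, $\mcGP(R)$ becomes the triangulated category $\sGP(R)$. Its suspension $\Sigma$ is inverse to $\Omega$, and its coproducts are the direct sums. An object $K$ is \emph{compact} if $\sHom(K,-)$ preserves coproducts in $\sGP(R)$. The category is \emph{compactly generated} if there is a set of compact objects such that every nonzero object receives a nonzero morphism from a shift of one of them.

If $T_\bullet$ is a totally acyclic complex of projective modules and $K = \CoKer(T_1 \to T_0)$, we put $\TExt^j(K,N) := H^j\Hom_R(T_\bullet,N)$ for $j \in \mathbb{Z}$. These functors have long exact sequences in $N$ and vanish on $\mcW(R)$. One has $\TExt^0(K,N) = \sHom(K,N)$, and $\TExt^j(K,N) = \Ext^j_R(K,N)$ for $j \geq 1$. If $G \in \mcGP(R)$, then $\TExt^j(K,G) \cong \sHom(K,\Sigma^jG)$ for every $j$.

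\section{Compact Gorenstein projective modules}\label{sec:compact}

In this section $R$ is a left Gorenstein ring, $d := \glG(R)$ and $\mcW := \mcW(R)$. We denote by $\mcG$ the class of finitely generated Gorenstein projective modules. Its members are compact in $\sGP(R)$, since a map from a finitely generated module to a direct sum factors through a finite subsum.

\begin{proposition}\label{prop:limits}
If $K$ is compact in $\sGP(R)$, then $\TExt^j(K,-)$ preserves direct limits of arbitrary modules, for every $j \in \mathbb{Z}$.
\end{proposition}

\begin{proof}
Write $H^j := \TExt^j(K,-)$. Every module is the quotient of a Gorenstein projective module by a submodule in $\mcW$, and $\mcW$ is closed under direct sums. So $H^j$ preserves direct sums of arbitrary modules.

Fix a directed set $\Lambda$. Let $\mcD$ be the class of direct systems $X = (X_\alpha)_{\alpha \in \Lambda}$ such that $\varinjlim H^j(X_\alpha) \to H^j(\varinjlim X_\alpha)$ is bijective for every $j$. This class has the two-out-of-three property and is closed under direct sums. It contains every system with values in $\mcW$, because $\mcW$ is closed under direct limits. For a module $M$ and $\alpha \in \Lambda$, it also contains the system $\alpha_!M$ which is constantly $M$ at the indices $\beta \geq \alpha$ and is zero elsewhere. Note that a morphism $\alpha_!M \to X$ is the same as a homomorphism $M \to X_\alpha$.

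Given a system $N$, we construct systems $X^0 \subseteq X^1 \subseteq \cdots$ in $\mcD$ with compatible epimorphisms $p_i \colon X^i \twoheadrightarrow N$. Start with $X^0 := \bigoplus_\alpha \alpha_!N_\alpha$. Given $p_i$, put $Z^i := \Ker(p_i)$ and embed each $Z^i_\alpha$ in an injective module $E^i_\alpha$. Let $X^{i+1}$ be the pushout of
\[
\bigoplus_\alpha \alpha_!E^i_\alpha \longleftarrow \bigoplus_\alpha \alpha_!Z^i_\alpha \longrightarrow X^i,
\]
and extend $p_i$ by zero on the left-hand term. Then $X^{i+1}/X^i \cong \bigoplus_\alpha \alpha_!(E^i_\alpha/Z^i_\alpha)$, and so $X^{i+1} \in \mcD$. The union $X := \bigcup_i X^i$ is in $\mcD$, by the telescope sequence $\bigoplus_i X^i \rightarrowtail \bigoplus_i X^i \twoheadrightarrow X$.

By construction, $Z^i_\alpha \to Z^{i+1}_\alpha$ factors through $E^i_\alpha$. The kernel of $X_\alpha \twoheadrightarrow N_\alpha$ is therefore a direct limit of injective modules, and lies in $\mcW$. Hence $N \in \mcD$.
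\end{proof}

For a module $M$ and a direct system $N = (N_\alpha)$ with $\varinjlim N_\alpha = 0$, set
\[
\Theta^j_N(M) := \varinjlim \Ext^j_R(M,N_\alpha) \qquad (j \geq 0).
\]
These are contravariant functors with long exact sequences. Clearly $\Theta^0_N(M) = 0$ if $M$ is finitely generated. It follows that $\Theta^1_N(M) = 0$ if $M$ is finitely presented. We recall a criterion of Bieri and Eckmann \cite{BE}.

\begin{lemma}\label{lem:BE}
If $\Theta^j_N(M) = 0$ for every $j \geq 0$ and every system $N$ with zero limit, then $M$ is of type $FP_\infty$.
\end{lemma}

\begin{proof}
Take $N_\alpha := M/M_\alpha$, where $M_\alpha$ runs over the finitely generated submodules. Since $\Theta^0_N(M) = 0$, one of the projections $M \to N_\alpha$ is zero, and $M$ is finitely generated. The kernel of an epimorphism onto $M$ from a finitely generated free module satisfies the hypothesis again, so we can iterate.
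\end{proof}

The construction in part (2) below is a module version of Thomason's device for lifting a compact object together with its shift (see Neeman \cite{Ne}). Efimov \cite{Ef} uses the same idea for dualizable categories.

\begin{theorem}\label{thm:compact}
Let $R$ be a left Gorenstein ring.
\begin{enumerate}
\item Every $G \in \mcG$ is of type $FP_\infty$, and is a cycle of a totally acyclic complex of finitely generated projective modules.
\item An object of $\sGP(R)$ is compact if, and only if, it is a direct summand in $\sGP(R)$ of an object of $\mcG$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $G$ is compact, Proposition \ref{prop:limits} gives $\Theta^j_N(G) = 0$ for $j \geq 1$. Also $\Theta^0_N(G) = 0$, and so $G$ is of type $FP_\infty$.

Next, choose an exact sequence $G \rightarrowtail P \twoheadrightarrow G'$ with $P$ free and $G' \in \mcGP(R)$. The image of $G$ lies in a finitely generated free summand $P_0$ of $P$. Then $P_0/G$ is a summand of $G'$, and so it belongs to $\mcG$. Iterating this and splicing with a finitely generated resolution of $G$, we get an exact complex of finitely generated projective modules with Gorenstein projective cycles. Such a complex is totally acyclic.

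(2) The ``if'' part is clear. Let $K$ be compact, and write it as a direct limit of finitely presented modules. By Proposition \ref{prop:limits} with $j = 0$, there are a finitely presented module $F$ and maps
\[
K \xrightarrow{\ b\ } F \xrightarrow{\ a\ } K
\]
such that $1 - ab$ factors through a projective module. Put $f := ba$, and choose an epimorphism $\pi \colon P \twoheadrightarrow F$ with $P$ finitely generated free. Define $L$ by the exact sequence
\begin{equation}\label{eqn:L}
0 \longrightarrow L \longrightarrow F \oplus P \xrightarrow{\ (1-f,\ \pi)\ } F \longrightarrow 0.
\end{equation}

Let $N$ be a system with zero limit. We have $\Theta^0_N(F) = 0$. For $j \geq 1$, the endomorphism $\Theta^j_N(f)$ factors through $\Theta^j_N(K)$, which is zero by Proposition \ref{prop:limits}. So $1 - f$ induces the identity of $\Theta^j_N(F)$ for every $j \geq 0$. Since $\Theta^j_N(P) = 0$, the long exact sequence of \eqref{eqn:L} gives $\Theta^j_N(L) = 0$ for every $j \geq 0$. By Lemma \ref{lem:BE}, $L$ is of type $FP_\infty$.

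The map $(1-f)b = b(1-ab)$ factors through a projective module, and so it equals $\pi c$ for some $c \colon K \to P$. Then $(b,-c)$ maps $K$ into $L$, and its composite with $L \to F \xrightarrow{a} K$ is $ab$. Thus $K$ is a retract of $L$ modulo projective modules. Consequently $\Omega^dK$ is a retract in $\sGP(R)$ of $\Omega^dL$, which can be chosen in $\mcG$. Finally, $K$ is a retract of $\Sigma^d\Omega^dL$, and this object is represented in $\mcG$ by part (1).
\end{proof}

Estrada, Gillespie and P\'erez \cite{EGP} call a ring \emph{left $FP_\infty$-regular} if all its modules of type $FP_\infty$ have finite projective dimension.

\begin{corollary}\label{coro:regular}
A left Gorenstein ring $R$ is left $FP_\infty$-regular if, and only if, $\sGP(R)$ has no nonzero compact object.
\end{corollary}

\begin{proof}
A module of type $FP_\infty$ has a $d$-th syzygy in $\mcG$. So, by Theorem \ref{thm:compact}, both conditions say that $\mcG \subseteq \mcP$.
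\end{proof}

\section{Global Gorenstein AC dimensions}\label{sec:AC}

We now show that the class $\mcG$, which consists of left modules, controls both the absolutely clean and the level modules. The equality $\AC(R)^\vee = \LV(R)^\wedge$ was proved by Gillespie \cite[Thm. 4.2]{Gi} for his AC-Gorenstein rings.

\begin{proposition}\label{prop:three}
If $R$ is a left Gorenstein ring, then $\mcG^\perp$ is thick and
\[
\AC(R)^\vee = \mcG^\perp = \LV(R)^\wedge.
\]
\end{proposition}

\begin{proof}
Let $d := \glG(R)$. By Theorem \ref{thm:compact} (1), a module $N$ is in $\mcG^\perp$ if, and only if, $\Hom_R(T_\bullet,N)$ is exact for every totally acyclic complex $T_\bullet$ of finitely generated projective modules. In particular, $\mcG^\perp$ is thick.

\begin{itemize}
\item $\AC(R)^\vee \cup \LV(R)^\wedge \subseteq \mcG^\perp$: The cycles of such a complex $T_\bullet$ are of type $FP_\infty$, and so $\AC(R) \subseteq \mcG^\perp$. The dual $T_\bullet^*$ is an exact complex of finitely generated projective right modules, so its cycles are also of type $FP_\infty$. Hence $\Hom_R(T_\bullet,N) \cong T_\bullet^* \otimes_R N$ is exact for every level module $N$. Now use thickness.

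\item $\mcG^\perp \subseteq \AC(R)^\vee$: Let $N \in \mcG^\perp$. If $M$ is of type $FP_\infty$, we may take $\Omega^dM \in \mcG$, and then $\Ext^{d+1}_R(M,N) \cong \Ext^1_R(\Omega^dM,N) = 0$. So a $d$-th cosyzygy of $N$ is absolutely clean.

\item $\mcG^\perp \subseteq \LV(R)^\wedge$: Let $N \in \mcG^\perp$, and let $M$ be a right module with a resolution $P_\bullet$ by finitely generated projective modules. The injective left module $R^+$ has flat dimension at most $d$. Therefore
\[
H^i(P_\bullet^*)^+ \cong H_i(P_\bullet \otimes_R R^+) = \Tor_i^R(M,R^+) = 0 \qquad \text{for } i > d.
\]
That is, the sequence of left modules $P_d^* \to P_{d+1}^* \to P_{d+2}^* \to \cdots$ is exact. The module $C := \CoKer(P_{d+1}^* \to P_{d+2}^*)$ is finitely generated and has the projective coresolution $C \rightarrowtail P_{d+3}^* \to P_{d+4}^* \to \cdots$. In particular it is a $d$-th syzygy, and so $C \in \mcG$. On the other hand, $P_d^* \to P_{d+1}^* \to P_{d+2}^*$ is the beginning of a projective resolution of $C$, and $\Hom_R(P_i^*,N) \cong P_i \otimes_R N$. We obtain
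\[
\Tor_{d+1}^R(M,N) \cong \Ext^1_R(C,N) = 0.
\]
Hence $\Omega^dN$ is level. \qedhere
\end{itemize}
\end{proof}

The following statement contains Theorem A.

\begin{theorem}\label{thm:AC}
The following conditions are equivalent for any ring $R$:
\begin{enumerate}
\item[(a)] $\glGPD_{\rm AC}(R) < \infty$.
\item[(b)] $\glGID_{\rm AC}(R) < \infty$.
\item[(c)] $R$ is left Gorenstein and $\mcG^\perp = \mcW(R)$.
\item[(d)] $R$ is left Gorenstein and $\sGP(R)$ is compactly generated.
\end{enumerate}
When they hold, $\glGPD_{\rm AC}(R) = \glGID_{\rm AC}(R) = \glG(R)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dichotomy}, we may assume that $R$ is left Gorenstein. Then (a) means $\LV(R) \subseteq \mcW(R)$, and (b) means $\AC(R) \subseteq \mcW(R)$. Since $\mcW(R)$ is thick and contained in $\mcG^\perp$, Proposition \ref{prop:three} shows that each of these is equivalent to (c).

Every module $N$ fits in an exact sequence $W \rightarrowtail G \twoheadrightarrow N$ with $W \in \mcW(R)$ and $G \in \mcGP(R)$. So (c) is equivalent to $\mcGP(R) \cap \mcG^\perp = \mcP$. A module $G \in \mcGP(R)$ lies in $\mcG^\perp$ exactly when $\sHom(K,\Sigma^jG) = 0$ for all $K \in \mcG$ and $j \in \mathbb{Z}$. Thus (c) says that the essentially small class $\mcG$ generates $\sGP(R)$. By Theorem \ref{thm:compact} (2), this is equivalent to (d). The last assertion follows from Lemma \ref{lem:dichotomy}.
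\end{proof}

\begin{corollary}
Let $R$ and $S$ be left Gorenstein rings such that $\sGP(R)$ and $\sGP(S)$ are triangle equivalent. Then the global Gorenstein AC dimensions of $R$ are finite if, and only if, those of $S$ are.
\end{corollary}

\section{Global Gorenstein $FP_n$ dimensions}\label{sec:FPn}

\subsection*{A family of left Gorenstein rings}

Fix a field $k$. Let $V$ be the localization of $k[t, t^{1/2}, t^{1/4}, \dots]$ at the ideal generated by the elements $t^{1/2^i}$. It is a valuation domain with residue field $k$, and its maximal ideal satisfies $\mfm^2 = \mfm$. Torsion-free $V$-modules are flat. Every ideal is flat and countably presented, so $V$ has global dimension at most $2$.

Let $r \geq 1$, $S := V[\varepsilon]/(\varepsilon^2)$ and $T := M_r(S)$, with matrix units $e_{ij}$. Put $e_i := e_{ii}$ and $a_i := \varepsilon e_{i,i+1}$. In $T/\mfm T$, the images of $e_1, \dots, e_r, a_1, \dots, a_{r-1}$ span a $k$-subalgebra $B$. It is the path algebra of a linearly oriented quiver of type $A_r$ modulo the paths of length two, and so it has finite global dimension. We define
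\[
R = R_r := \{ x \in T : x + \mfm T \in B \}.
\]
This $V$-algebra is flat over $V$, and $\mfm R = \mfm T$ because $\mfm^2 = \mfm$. So the ideal $I := \mfm T \cong \mfm \otimes_V R$ is flat over $R$ on both sides, and $B = R/I = R \otimes_V k$.

\begin{lemma}\label{lem:R}
The class $\mcW(R)$ contains every $R$-module annihilated by $\mfm$, and every module $T \otimes_V Y$ with $Y \in \Mod(V)$. The ring $R$ is left Gorenstein, and $\mcW(R) \neq \Mod(R)$.
\end{lemma}

\begin{proof}
Since $R$ is $V$-flat, $\pd_R(R \otimes_V Y) \leq 2$ for every $V$-module $Y$. In particular, projective $B$-modules have finite projective dimension over $R$. If $E$ is an injective $B$-module, then
\[
\Ext^i_R(X,E) \cong \Hom_B(\Tor_i^R(B,X),E) = 0 \qquad \text{for } i \geq 2.
\]
As $B$ has finite global dimension, every $B$-module is in $\mcW(R)$. This is the first assertion.

The coefficient of $\varepsilon$ in the trace gives an isomorphism $T \cong \Hom_V(T,V)$ of left $T$-modules. So for every $V$-module $Y$ we have $R$-linear maps
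\[
R \otimes_V Y \longrightarrow T \otimes_V Y \cong \Hom_V(T,Y) \longrightarrow \Hom_V(R,Y).
\]
Since $\mfm$ annihilates $T/R$, it annihilates the kernels and cokernels of these maps, which therefore lie in $\mcW(R)$. The first map shows that $T \otimes_V Y$ has finite projective dimension. The second shows that it has finite injective dimension when $Y$ is injective. The same then holds for every $Y$, because $T \otimes_V -$ is exact and $\id_V(Y) \leq 2$. Hence all three modules belong to $\mcW(R)$.

Every projective $R$-module is a summand of some $R \otimes_V Y$, and every injective $R$-module is a summand of some $\Hom_V(R,Y)$. So $R$ is left Gorenstein.

Finally, let $Q$ be the fraction field of $V$. Then $R \otimes_V Q = M_r(Q[\varepsilon]/(\varepsilon^2))$, and the simple module over this localization has infinite projective dimension. It cannot belong to $\mcW(R)$.
\end{proof}

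Note that $I$ is an ideal of $T$ contained in its Jacobson radical, so $1 + I$ is a group. Hence $I$ is contained in the Jacobson radical $J$ of $R$, and $R/J \cong k^r$. The idempotents $e_i$ show that $R$ is semiperfect. In particular, a finitely presented module $N$ is projective as soon as $\Tor_1$ of $N$ and $R/J$ vanishes.

\begin{example}\label{ex:commutative}
For $r = 1$ we get the commutative local ring $R = V \oplus \mfm\varepsilon$, whose residue field $B = k$ has flat dimension at most one. If $M$ is of type $FP_\infty$, a finitely presented syzygy $\Omega M$ satisfies $\Tor_1^R(k,\Omega M) = 0$, and so it is free. By Corollary \ref{coro:regular}, $\sGP(R)$ has no nonzero compact object. On the other hand, $\sGP(R) \neq 0$ by Lemma \ref{lem:R}. Theorem \ref{thm:AC} gives
\[
\glG(R) < \infty = \glGPD_{\rm AC}(R) = \glGID_{\rm AC}(R).
\]
So the full statement of \cite[Coroll. 8.8]{HMP} cannot be recovered.
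\end{example}

For larger $r$, the elements $a_i$ provide a test module with a long finitely generated partial resolution.

\begin{lemma}\label{lem:test}
If $r \geq 3$, there is an $R$-module $F$ of type $FP_{r-1}$ such that $\Ext^1_R(F,X) = 0$ implies $X \in \mcW(R)$.
\end{lemma}

\begin{proof}
Right multiplication by the elements $a_i$ gives a complex
\begin{equation}\label{eqn:partial}
Re_1 \xrightarrow{\ a_1\ } Re_2 \xrightarrow{\ a_2\ } \cdots \xrightarrow{\ a_{r-1}\ } Re_r.
\end{equation}
We check that it is exact at $Re_i$ for $1 < i < r$. An element of $Re_i$ has the form $x = y_0 + \varepsilon y_1 + ve_i + wa_{i-1}$, with $y_0, y_1 \in M_r(\mfm)e_i$ and $v, w \in V$. If $xa_i = 0$, then $y_0 + ve_i = 0$, and so
\[
x = (y_1e_{i,i-1} + we_{i-1})\,a_{i-1} \in Re_{i-1}a_{i-1}.
\]
Thus the cokernel $F$ of the last map in \eqref{eqn:partial} is of type $FP_{r-1}$.

Suppose that $\Ext^1_R(F,X) = 0$. This means that the sequence
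\[
e_rX \xrightarrow{\ a_{r-1}\ } e_{r-1}X \xrightarrow{\ a_{r-2}\ } e_{r-2}X
\]
is exact. Since $\mfm$ is flat, the same is true for $X' := \mfm \otimes_V X$. Now $X' \cong I \otimes_R X$ is a $T$-module, so $X' \cong S^r \otimes_S X_0$ for an $S$-module $X_0$. The exactness says that $X_0$ is \emph{acyclic}, in the sense that the kernel and the image of $\varepsilon$ on $X_0$ coincide.

Let $X_2$ be a second syzygy of $X_0$ over $S$. It is acyclic, because free $S$-modules are, and it is projective over $V$. If $Z := \varepsilon X_2$, the exact sequence $Z \rightarrowtail X_2 \twoheadrightarrow Z$ shows that $Z$ is a second syzygy over $V$, and so it is $V$-projective. A $V$-linear section $Z \to X_2$ of this sequence induces an isomorphism $S \otimes_V Z \cong X_2$. So $X'$ has a finite resolution by projective $T$-modules, and these are in $\mcW(R)$ by Lemma \ref{lem:R}. Hence $X' \in \mcW(R)$.

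The kernel and the cokernel of $X' \to X$ are annihilated by $\mfm$. Therefore $X \in \mcW(R)$.
\end{proof}

\subsection*{Breaking the symmetry}

We now enlarge $R$ in a way that keeps the left module $F$, and leaves no right module of type $FP_2$ with infinite projective dimension. Let $M$ be the direct sum of countably infinitely many copies of the $(R,k)$-bimodule $R/J$, and put
\[
A_r := \begin{pmatrix} R_r & M \\ 0 & k \end{pmatrix}.
\]

\begin{theorem}\label{thm:FPn}
If $2 \leq n < r$, then $\glGID_n(A_r) < \infty$ and $\glGPD_n(A_r) = \infty$.
\end{theorem}

\begin{proof}
Write $A := A_r$. A left $A$-module is a pair $(X,U)$, formed by an $R$-module $X$ and a $k$-vector space $U$, together with an $R$-linear map $M \otimes_k U \to X$. The functor $X \mapsto (X,0)$ is exact and preserves finitely generated projective modules. It is left adjoint to the exact functor $(X,U) \mapsto X$, and so
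\begin{equation}\label{eqn:adj}
\Ext^i_A((X_1,0),(X,U)) \cong \Ext^i_R(X_1,X).
\end{equation}
We split the proof into three parts.

\begin{itemize}
\item \emph{$A$ is left Gorenstein, and $(X,U) \in \mcW(A)$ if, and only if, $X \in \mcW(R)$.} The module $(0,U)$ is injective. It is the quotient of the projective module $(M \otimes_k U,U)$ by $(M \otimes_k U,0)$, and $M \otimes_k U \in \mcW(R)$ by Lemma \ref{lem:R}. So $(0,U) \in \mcW(A)$.

If $E$ is an injective $R$-module, then $(E,\Hom_R(M,E))$ is injective, and so $\id_A(E,0) \leq 1$. Thus $X \in \mcW(R)$ implies $(X,0) \in \mcW(A)$. It then implies $(X,U) \in \mcW(A)$, by the sequence $(X,0) \rightarrowtail (X,U) \twoheadrightarrow (0,U)$.

The first component of a free $A$-module is a sum of copies of $R \oplus M$, and that of an injective $A$-module is injective by \eqref{eqn:adj}. Hence $A$ is left Gorenstein. The remaining implication follows from \eqref{eqn:adj} and Proposition \ref{prop:known} (1).

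\item \emph{$\glGID_n(A) < \infty$.} Let $F$ be as in Lemma \ref{lem:test}. The $A$-module $(F,0)$ is of type $FP_n$. If $(X,U) \in \mcI_n$, then $\Ext^1_R(F,X) = 0$ by \eqref{eqn:adj}, and so $X \in \mcW(R)$. Therefore $\mcI_n \subseteq \mcW(A)$, and Lemma \ref{lem:dichotomy} applies.

\item \emph{$\glGPD_n(A) = \infty$.} A right $A$-module is a pair $(N,U)$, formed by a right $R$-module $N$ and a vector space $U$, together with a linear map $N \otimes_R M \to U$. The finitely generated projective ones are $(P,(P \otimes_R M) \oplus U')$, where $P$ is finitely generated projective and $U'$ is finite dimensional.

Suppose that $(N,U)$ is of type $FP_2$, and take a finitely generated partial projective resolution of it in degrees $0$, $1$ and $2$. Its first component $P_\bullet$ is a partial projective resolution of $N$. Its second component is exact in degree one, and contains $P_\bullet \otimes_R M$ as a subcomplex with finite dimensional quotient. So $H_1(P_\bullet \otimes_R M) = \Tor_1^R(N,M)$ is finite dimensional. But this space is an infinite direct sum of copies of $\Tor_1^R(N,R/J)$. The latter is therefore zero, and $N$ is projective.

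The kernel of the epimorphism $(N,N \otimes_R M) \oplus (0,U) \twoheadrightarrow (N,U)$ has first component zero, and so it is projective. We have shown that every right $A$-module of type $FP_2$ has projective dimension at most one. Consequently every first syzygy of a left $A$-module belongs to $\mcF_n$. By Lemma \ref{lem:R} there is an $R$-module $X \notin \mcW(R)$, and then $\Omega(X,0)$ is in $\mcF_n$ but not in $\mcW(A)$. Lemma \ref{lem:dichotomy} completes the proof. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem B]
The case $n = 1$ is known, and is immediate here: over a left Gorenstein ring, the flat modules and the pure submodules of injective modules belong to $\mcW(R)$, so both dimensions equal $\glG(R)$ by Lemma \ref{lem:dichotomy}. The case $n = \infty$ is Theorem \ref{thm:AC}. For $2 \leq n < \infty$, the ring $A_{n+1}$ is a counterexample. The last assertion is Example \ref{ex:commutative}.
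\end{proof}

\section{Tilting-cotilting classes and relative Gorenstein categories}\label{sec:tilting}

Let $\mcC$ be an abelian category, with Ext groups in the sense of Yoneda. We recall the terminology of \cite{EMP}. A pair $(\mcX,\mcY)$ of classes closed under finite coproducts is \emph{GP-admissible} if $\mcX \subseteq {}^\perp\mcY$, the class $\mcX$ is closed under extensions, every object is a quotient of an object of $\mcX$, and every object of $\mcX$ embeds in an object of $\mcX \cap \mcY$ with cokernel in $\mcX$. \emph{GI-admissible} pairs are dual. A triple $(\mcX,\mcY,\mcZ)$, with $\omega := \mcX \cap \mcY$ and $\nu := \mcY \cap \mcZ$, is \emph{G-admissible} if:
\begin{enumerate}
\item[$\mathsf{(ga1)}$] $(\mcX,\mcY)$ is GP-admissible and $(\mcY,\mcZ)$ is GI-admissible;
\item[$\mathsf{(ga2)}$] direct summands of objects of $\omega$, $\nu$ or $\mcY$ stay in the same class;
\item[$\mathsf{(ga3)}$] $\Ext^1(\mcGP_{(\mcX,\mcY)},\nu) = 0 = \Ext^1(\omega,\mcGI_{(\mcY,\mcZ)})$;
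\item[$\mathsf{(ga4)}$] the objects of $\mcGP_{(\mcX,\mcY)}$ have $\Hom(-,\nu)$-acyclic $\nu$-coresolutions, and those of $\mcGI_{(\mcY,\mcZ)}$ have $\Hom(\omega,-)$-acyclic $\omega$-resolutions.
\end{enumerate}
The category $\mcC$ is then \emph{strongly $(\mcX,\mcY,\mcZ)$-Gorenstein} if $\id(\omega)$ and $\pd(\nu)$ are finite and $\mcGP_{(\mcX,\mcY)}^\wedge = \mcC = \mcGI_{(\mcY,\mcZ)}^\vee$. In this situation, \cite[Prop. 2.9 (2), Corolls. 4.11 \& 4.21]{EMP} show that $({}^\perp\mcY,\omega^\wedge)$ is a hereditary complete cotorsion pair, and that
\begin{equation}\label{eqn:EMP}
\mcGP_{(\mcX,\mcY)} = {}^\perp\mcY, \quad \mcY \subseteq \omega^\wedge, \quad {}^\perp\mcY \cap \omega^\wedge = \omega, \quad \glGPD_{(\mcX,\mcY)}(\mcC) = \id(\mcY) = \id(\omega).
\end{equation}
The dual statements hold for $\nu$.

\begin{definition}
Let $\mcT \subseteq \mcT^\perp$ be a class closed under finite coproducts and direct summands. We call $\mcT$ \textbf{tilting} if $\pd(\mcT) < \infty$ and $(\mcT^\vee,\mcT^\perp)$ is a complete cotorsion pair. We call it \textbf{cotilting} if $\id(\mcT) < \infty$ and $({}^\perp\mcT,\mcT^\wedge)$ is a complete cotorsion pair. A class with both properties is \textbf{tilting-cotilting}.
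\end{definition}

For such a class one has $\mcT^\vee \cap \mcT^\perp = \mcT = {}^\perp\mcT \cap \mcT^\wedge$, since the first step of the relevant finite (co)resolution splits. By \eqref{eqn:EMP}, the middle class $\mcY$ of a strongly Gorenstein structure determines its Gorenstein objects. So the following result classifies these structures up to the equivalence considered in \cite[Thm. 5.9]{EMP}.

\begin{theorem}\label{thm:classification}
Let $\mcY \subseteq \mcC$ be closed under finite coproducts and direct summands, and put $\omega := \mcY \cap {}^\perp\mcY$ and $\nu := \mcY \cap \mcY^\perp$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\mcC$ is strongly $(\mcX,\mcY,\mcZ)$-Gorenstein for some G-admissible triple $(\mcX,\mcY,\mcZ)$.
\item[(b)] $\omega$ and $\nu$ are tilting-cotilting, and $\mcY \subseteq \omega^\wedge \cap \nu^\vee$.
\item[(c)] $({}^\perp\mcY,\mcY,\mcY^\perp)$ is G-admissible, and $\mcC$ is strongly Gorenstein relative to it.
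\end{enumerate}
\end{theorem}

\begin{proof}
The implication (c) $\Rightarrow$ (a) is trivial.

\begin{itemize}
\item (a) $\Rightarrow$ (b): By \eqref{eqn:EMP} and its dual, $\mcX \cap \mcY = \omega$ and $\mcY \cap \mcZ = \nu$. They also show that $\mcY \subseteq \omega^\wedge \cap \nu^\vee$, that $\omega$ is cotilting, that $\nu$ is tilting, and that $\id(\mcY)$ and $\pd(\mcY)$ are finite. In particular, $\id(\nu) < \infty$ and $\pd(\omega) < \infty$. By duality, it remains to prove that $({}^\perp\nu,\nu^\wedge)$ is a complete cotorsion pair.

We claim that $\nu^\wedge$ is the class of objects of $\nu^\perp$ with finite projective dimension. One containment is clear. Let $Z_0 \in \nu^\perp$ have projective dimension $p < \infty$. The cotorsion pair $(\nu^\vee,\nu^\perp)$ gives exact sequences $Z_{i+1} \rightarrowtail V_i \twoheadrightarrow Z_i$ with $Z_{i+1} \in \nu^\perp$ and $V_i \in \nu^\vee \cap \nu^\perp = \nu$. Then
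\[
\Ext^1(Z_p,Z_{p+1}) \cong \Ext^{p+1}(Z_0,Z_{p+1}) = 0.
\]
So $Z_p \in \nu$, which proves the claim. In particular, $\nu^\wedge$ is closed under direct summands.

For any object $C$, choose exact sequences $C \rightarrowtail L \twoheadrightarrow G$ and $L \rightarrowtail Z \twoheadrightarrow H$ with $L \in \omega^\wedge$, $G \in {}^\perp\mcY$, $Z \in \nu^\perp$ and $H \in \nu^\vee$. Both $L$ and $H$ have finite projective dimension, and so $Z \in \nu^\wedge$ by the claim. Both $G$ and $H$ are in ${}^\perp\nu$, and so $Z/C \in {}^\perp\nu$. This is one of the two approximation sequences for $C$.

For the other, choose $C' \rightarrowtail G' \twoheadrightarrow C$ with $G' \in {}^\perp\mcY$. Embed $C'$ in some $Z' \in \nu^\wedge$ with cokernel in ${}^\perp\nu$, as above. The pushout is an exact sequence $Z' \rightarrowtail G'' \twoheadrightarrow C$ with $G'' \in {}^\perp\nu$. The classes ${}^\perp\nu$ and $\nu^\wedge$ are Ext-orthogonal and closed under direct summands, and hence they form a complete cotorsion pair.

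\item (b) $\Rightarrow$ (c): Since $\omega \subseteq \mcY \subseteq \omega^\wedge$, we have $\mcX := {}^\perp\mcY = {}^\perp\omega$. The complete cotorsion pair $(\mcX,\omega^\wedge)$ shows that every object is a quotient of an object of $\mcX$. It also embeds each object of $\mcX$ in an object of $\mcX \cap \omega^\wedge = \omega$, with cokernel in $\mcX$. So $(\mcX,\mcY)$ is GP-admissible. The containments $\mcX \subseteq \mcGP_{(\mcX,\mcY)} \subseteq {}^\perp\mcY$ give $\mcGP_{(\mcX,\mcY)} = \mcX$, and $\mcX^\wedge = \mcC$ because $\id(\omega) < \infty$.

Now $\mcX \subseteq {}^\perp\nu$ and $\nu$ is cotilting. So every object of $\mcX$ has a $\nu$-coresolution with cycles in ${}^\perp\nu$, and such a coresolution is $\Hom(-,\nu)$-acyclic. These facts and their duals give $\mathsf{(ga1)}$--$\mathsf{(ga4)}$ and the required finiteness conditions. \qedhere
\end{itemize}
\end{proof}

We close with the comparison between the relative and the absolute notions. For Artin algebras, the relation between the Gorenstein property and tilting-cotilting modules goes back to Happel and Unger \cite{HU}.

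\begin{corollary}
Let $\mcC$ be an abelian category with enough projective and injective objects. Then $\mcC$ is strongly Gorenstein relative to some G-admissible triple $(\mcX,\mcY,\mcZ)$ if, and only if, $\id(\mcP) < \infty$ and $\pd(\mcI) < \infty$. For any such triple,
\[
\max\{\id(\mcP),\pd(\mcI)\} \leq \glGPD_{(\mcX,\mcY)}(\mcC) + \glGID_{(\mcY,\mcZ)}(\mcC).
\]
\end{corollary}

\begin{proof}
The ``if'' part holds with the triple $(\mcP,\mcP^\wedge,\mcI)$, by \cite[Ex. 4.19 (1) \& Prop. 4.26]{EMP}. Conversely, given a triple, the two summands on the right are $m := \id(\mcY)$ and $n := \pd(\mcY)$.

A projective object $P$ belongs to the left half $\nu^\vee$ of a cotorsion pair. Take a $\nu$-coresolution $P \rightarrowtail V^0 \to \cdots \twoheadrightarrow V^\ell$ of minimal length. If $\ell > n$, and $H$ is the kernel of the last map, then $\Ext^1(V^\ell,H) \cong \Ext^\ell(V^\ell,P) = 0$. So $H \in \nu$, contradicting minimality. Hence $\ell \leq n$, and $\id(P) \leq \id(\nu) + n \leq m + n$. The bound for $\pd(\mcI)$ is dual.
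\end{proof}

\end{document}
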